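\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Exactly Optimal Anomaly Search\\ with Multiple Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sequential search for an anomalous process among $M$ processes when $K$ of them can be probed at a time. Cohen and Zhao gave a deterministic rule that is optimal to first order as the error probability vanishes, and left open the question of exactly optimal policies with multiple probes. We answer it for Wiener observations. For every $M$, $K$ and prior, probing the $K$ most probable processes is exactly optimal: given any strategy, this selection rule can be stopped so that, for all $t$ simultaneously, it finds the anomaly by time $t$ with at least the same probability. The result also holds for a family of discrete-time observations, and for general distributions in the limit of weak signals. For the Bayes risk with sampling cost $c$, the rule comes within $O(c^2\log^2(1/c))$ of the optimum. We then let one or several anomalies appear at unknown times, and prove that probing the $K$ largest Shiryaev statistics exactly minimizes the false alarm probability plus the weighted expected delay.
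\end{abstract}

\begin{IEEEkeywords}
Anomaly detection, dynamic search, active hypothesis testing, quickest change detection, sampling control, optimal stopping.
\end{IEEEkeywords}

\section{Introduction}

A target is hidden in one of $M$ cells. A decision maker probes $K$ cells at a time and receives noisy observations, whose law depends on whether the probed cell contains the target. The decision maker must choose where to look, when to stop and which cell to declare. We seek a strategy that is optimal at every level of accuracy, including those at which errors are not rare.

Such problems arise whenever there are fewer sensors than data streams, as in network monitoring and spectrum scanning. In these applications the anomaly may also be absent at first and appear at an unknown time. We treat both situations.

\subsection{From Asymptotic to Exact Optimality}

The problem belongs to Chernoff's sequential design of experiments~\cite{Chernoff}. Cohen and Zhao~\cite{CZ} proposed for it the deterministic DGF policy. When the two Kullback--Leibler divergences between the normal and the anomalous distribution are equal, DGF probes the $K$ cells with the largest accumulated log-likelihood ratios. They proved that its Bayes risk is within $o(c\log(1/c))$ of the minimum as the sampling cost $c$ tends to zero. They also pointed out that exact solutions had been proposed only for $K=1$, and they named multiple probes and general distributions as the open cases.

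With $K=1$ and Wiener observations, following the leader produces a process with a single moving coordinate, and its performance can be computed in closed form. With $K>1$, several coordinates move at once and collide with those that are not being probed. The stopping boundary is then a free surface in several dimensions. Our argument needs no formula for the value function and no smoothness of that boundary.

\subsection{Main Results}

We call a selection rule a \emph{$K$-leader rule} if it always probes $K$ cells of largest posterior probability. Under the uniform prior this is the DGF selection rule. We prove four results, each for all $M\ge2$ and $1\le K\le M$.

\begin{enumerate}
\item For Wiener observations and every prior, a $K$-leader rule with optimal stopping maximizes $\E[w(\tau);\text{correct declaration}]$, where $\tau$ is the stopping time and $w$ is any continuous, nonincreasing, integrable reward. More strongly, every strategy is dominated at all times by one that uses this rule. The same holds in the discrete-time model of~\cite{CZ} for a family of ternary observations and priors on a lattice (Theorem~\ref{th:main}).
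\item One choice of $w$ gives the loss of~\cite{CZ} capped at one, which is therefore minimized exactly. For the uncapped Bayes risk, the rule is within a factor $1/(1-\varepsilon_c)$ of the optimum at every $c$, where $\varepsilon_c=O(c\log(1/c))$. The excess risk is $O(c^2\log^2(1/c))$ (Theorem~\ref{th:bayes}).
\item These conclusions carry over to general distributions as the information per sample tends to zero, with the error level held fixed (Theorem~\ref{th:weak}).
\item When anomalies appear in Wiener streams at unknown times, a $K$-leader rule is exactly optimal for Shiryaev's Bayes risk (Theorem~\ref{th:change}).
\end{enumerate}

The proofs rest on one property of value functions: a single observation is worth more in a more probable cell. We show that this property is preserved by a step of $K$ simultaneous probes, by the option to stop, and by the arrival of new prior mass. Some restriction on the observations is needed. Section~\ref{sec:example} gives a symmetric binary model in which the $K$-leader rule is strictly suboptimal.

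\subsection{Related Work}

Following the leader among Wiener processes with $K=1$ goes back to Posner and Rumsey~\cite{PR}, Zigangirov~\cite{Zig}, and Klimko and Yackel~\cite{KY}. Ernst, Rogers and Zhou~\cite{ERZ} showed that, for some nonuniform priors, it does not minimize the time to reach a given posterior probability. Recently, Simchi, Kochman and Sabag~\cite{SKS} proved its optimality under the uniform prior. They also minimized the Bayes risk for $M=3$ and every prior, and found that the runner-up must sometimes be probed. Hence the gap in Theorem~\ref{th:bayes} cannot be zero for all priors.

For a fixed horizon and $K=1$, Casta\~n\'on~\cite{Cast} proved that the leader and the runner-up are both optimal choices under symmetric noise. Doerks, Ekstr\"om and Tolonen-Weckstr\"om~\cite{DET} proved this for Wiener observations. The papers cited in this paragraph and the previous one are the closest to ours, and their optimality results concern one probe. In other sequential design problems, Keener~\cite{Keener} and Lalley and Lorden~\cite{LL} refined Chernoff's theory to the order $c$.

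Shiryaev~\cite{Shir} solved the Bayesian change detection problem for one stream. For many streams under a sampling constraint, rules that rank the streams were proposed in~\cite{LMS,ZM}, and second-order asymptotic optimality for one probe was proved in~\cite{XMM}. The greedy algorithm of Doss and Zhu~\cite{DZ} uses the discrete-time form of the selection rule in Section~\ref{sec:change}. Their delay bound is asymptotic and is proved for one probe. We know of no earlier exact solution of either sequential problem with $1<K<M$.

Several of our tools are borrowed. Interchanging probes within a backward induction is the method of~\cite{Cast}, and propagating inequalities of a value function is classical in parallel machine scheduling~\cite{Weber}. The description of ranked processes by reflection terms is familiar from~\cite{BFK}. Our diffusion limits follow the Markov chain approximation method~\cite{KD}.

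\subsection{Organization}

Section~\ref{sec:model} sets up the models and the criteria. Section~\ref{sec:policy} defines the policy and states its optimality properties. Section~\ref{sec:change} treats unknown onset times, Section~\ref{sec:example} gives the counterexample, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{System Model and Problem Formulation}
\label{sec:model}

\subsection{System Model}

The location $\theta$ of the target equals $m\in\{1,\dots,M\}$ with probability $\pi_m>0$. With probability $\pi_0\ge0$ there is no target, and we write $\theta=0$. The model of~\cite{CZ} has $\pi_0=0$. Let $\Prob_m$ be the law of the observations when $\theta=m$, and let $\Prob=\sum_{m=0}^M\pi_m\Prob_m$. The law $\Prob_0$ serves as a reference even when $\pi_0=0$. We write $\Lambda_m(t)$ for the density of $\Prob_m$ with respect to $\Prob_0$ on the information $\cF_t$ available at time $t$.

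\subsubsection{Discrete time}
At each step $K$ distinct cells are probed. Each returns an independent observation, with density $g$ if it contains the target and $f$ otherwise. Thus $\Lambda_m$ is the product of the ratios $g/f$ observed in cell $m$. In the \emph{ternary model} the observations lie in $\{+,0,-\}$, and
\begin{equation}\label{eq:ternary}
f(+)=g(-)=p,\qquad f(-)=g(+)=qp,\qquad f(0)=g(0)=r,\qquad r\ge p\sqrt q,
\end{equation}
where $q>1$, $p>0$ and $p+qp+r=1$. For example, a probe that consists of two independent looks through a binary symmetric channel satisfies~\eqref{eq:ternary}. In the ternary model we assume that the ratios $\pi_i/\pi_j$, $i,j\ge1$, are integer powers of $q$, as they are for the uniform prior.

\subsubsection{The Wiener model}
Let $\Phi=\{\phi\in[0,1]^M:\sum_m\phi_m=K\}$, where fractional values represent time sharing. We use the weak formulation. A selection rule consists of a filtered probability space $(\Omega,(\cF_t),\Prob_0)$ satisfying the usual conditions, a predictable process $\phi(t)\in\Phi$, and a continuous martingale $Z$ with $Z(0)=0$ and
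\[
\langle Z_i,Z_j\rangle_t=1\{i=j\}\int_0^t\phi_i(s)\,ds .
\]
Here $Z_m$ is the signal accumulated from cell $m$, and $\Lambda_m=\exp(Z_m-\langle Z_m\rangle/2)$. By Girsanov's theorem, $Z_m$ has drift $\phi_m$ under $\Prob_m$. Time has been scaled so that the signal-to-noise ratio is one. The prior is arbitrary.

\begin{definition}
A strategy $\Gamma=(\tau,\delta,\phi)$ consists of a selection rule, a stopping time $\tau$ and an $\cF_\tau$-measurable declaration $\delta\in\{0,\dots,M\}$. Randomization is allowed. If $\tau=\infty$, the declaration counts as wrong.
\end{definition}

\subsection{Objective}

Let $\cW$ be the set of continuous, nonincreasing, integrable functions $w:[0,\infty)\to[0,\infty)$, with $w(\infty)=0$. For $w\in\cW$ we wish to maximize
\[
J_w(\Gamma)=\E\big[w(\tau)\,1\{\delta=\theta\}\big].
\]
We also consider the Bayes risk of~\cite{CZ},
\[
R(\Gamma)=P_e(\Gamma)+c\,\E(\tau\mid\Gamma),\qquad P_e(\Gamma)=\Prob(\delta\ne\theta).
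\]
The two criteria are closely related. For $w(t)=(1-ct)^+$,
\[
1-J_w(\Gamma)=\E\min\big(1,\;1\{\delta\ne\theta\}+c\tau\big).
\]

\subsection{Notations}

The \emph{state} is the vector $x(t)$ with $x_m(t)=\pi_m\Lambda_m(t)$, $1\le m\le M$. The posterior is proportional to $(\pi_0,x(t))$. We write $X_1\ge\dots\ge X_M$ for the ordered coordinates of $x$, $\Sigma_k(x)=X_1+\dots+X_k$, and $|x|=\Sigma_M(x)$. The symbol $\one$ denotes the all-ones vector, $\circ$ the coordinatewise product, and $\|\cdot\|$ the Euclidean norm. A \emph{leading set} at $x$ is a set $S$ of $K$ cells with $x_i\ge x_j$ for all $i\in S$ and $j\notin S$.

By a change of measure,
\begin{equation}\label{eq:measure}
J_w(\Gamma)\le\E_0\big[w(\tau)\max(\pi_0,X_1(\tau));\ \tau<\infty\big],
\end{equation}
with equality when $\delta$ is a maximum a posteriori (MAP) declaration.

\section{The $K$-Leader Policy}
\label{sec:policy}

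\subsection{The $K$-Leader Policy}

In discrete time, a $K$-leader rule probes a leading set at every step, with ties broken arbitrarily. In the Wiener model it is a selection rule such that, almost surely,
\begin{equation}\label{eq:leader}
\sum_m\phi_m(t)x_m(t)=\Sigma_K(x(t))\qquad\text{for almost every }t.
\end{equation}
Lemmas~\ref{lem:order} and~\ref{lem:limit} show that such rules exist. In both models the ordered state $X$ under a $K$-leader rule is a Markov process, and its law does not depend on how ties are broken. Define
\[
v(t,y)=\sup_\sigma\E_0\big[w(t+\sigma)\max(\pi_0,X_1(\sigma))\mid X(0)=y\big],
\]
where $\sigma$ ranges over the stopping times of this process. The \emph{$K$-leader policy} $\Gamma_w^*$ follows a $K$-leader rule, stops at
\begin{equation}\label{eq:stop}
\tau^*=\inf\big\{t:\ v(t,X(t))=w(t)\max(\pi_0,X_1(t))\big\},
\end{equation}
and makes the MAP declaration. Only the stopping rule depends on $w$.

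\subsection{Performance Analysis}

\begin{theorem}[exact optimality]\label{th:main}
Consider the Wiener model or the ternary model.
\begin{enumerate}
\item[(a)] For every $w\in\cW$ and every strategy $\Gamma$, we have $J_w(\Gamma_w^*)\ge J_w(\Gamma)$.
\item[(b)] For every strategy $\Gamma$ there is a strategy $\Gamma'$, made of a $K$-leader rule, a randomized stopping time and the MAP declaration, such that
\[
\Prob(\tau\le t,\ \delta=\theta\mid\Gamma')\ \ge\ \Prob(\tau\le t,\ \delta=\theta\mid\Gamma)\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The proof is in Appendix~\ref{app:main}, and we outline it here. Call a symmetric function of the state \emph{ordered} if its expectation after one observation is larger when the observed cell has a larger coordinate. If the continuation value is ordered, an exchange argument shows that a leading set is an optimal choice. It is therefore enough to show that all value functions are ordered.

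Lemma~\ref{lem:step} shows that one step of the $K$-leader rule preserves the property. The delicate case is that of a cell which drops out of the leading set and is replaced. Lemma~\ref{lem:stop} shows that taking the maximum with the stopping reward preserves it too. Backward induction then settles the ternary model. Lemma~\ref{lem:brown} passes to Wiener observations over an interval without stopping, and Lemma~\ref{lem:reduce} adds stopping in continuous time. Part~(b) follows from part~(a) by a minimax theorem.
\end{IEEEproof}

\subsection{Comparison with the Minimum Bayes Risk}

Let $\pi_0=0$ and $0<c<1$. Take $w(t)=e^{-ct}$ in the Wiener model and $w(t)=(1-c)^t$ in the ternary model, and write $\Gamma^*=\Gamma_w^*$. Let $\varepsilon_c<1$ be the value of $1-J_w(\Gamma^*)$ under the uniform prior.

\begin{theorem}\label{th:bayes}
For every prior allowed in the model and every strategy $\Gamma$,
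\begin{equation}\label{eq:bayes}
P_e(\Gamma^*)+(1-\varepsilon_c)\,c\,\E(\tau^*)\ \le\ 1-J_w(\Gamma^*)\ \le\ R(\Gamma).
\end{equation}
In both models $\varepsilon_c=O(c\log(1/c))$, and in the Wiener model $\varepsilon_c\le(M-1)c+\frac{4M}{K}c\log(1/c)$. Consequently,
\[
R(\Gamma^*)\le\frac{\inf_\Gamma R(\Gamma)}{1-\varepsilon_c},\qquad
R(\Gamma^*)-\inf_\Gamma R(\Gamma)=O\big(c^2\log^2(1/c)\big)\quad\text{as }c\to0 .
\]
Moreover, every strategy with $P_e(\Gamma)\le P_e(\Gamma^*)$ has $\E(\tau\mid\Gamma)\ge(1-\varepsilon_c)\E(\tau^*)$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:bayes}.
\end{IEEEproof}

Since $\E(\tau^*)=O(\log(1/c))$, the delay that any equally accurate strategy can save is $O(c\log^2(1/c))$, which tends to zero. The corresponding bound in~\cite{CZ} is $o(\log(1/c))$. Note that $\Gamma^*$ replaces the stopping rule of DGF by~\eqref{eq:stop}.

\subsection{General Distributions with Weak Signals}

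Consider the discrete-time model with a fixed prior and a family of pairs $(f,g)$, indexed by $\eta\to0$, such that $g\ll f$ and
\begin{equation}\label{eq:weak}
\E_f(g/f-1)^2=\eta,\qquad \E_f(g/f-1)^4=O(\eta^2).
\end{equation}
No symmetry is assumed. Let each step last $\eta$ units of time, so that the cost per step in $R$ is $c\eta$.

\begin{theorem}\label{th:weak}
Assume~\eqref{eq:weak}, and let $\eta\to0$.
\begin{enumerate}
\item[(a)] For each $w\in\cW$, the supremum of $J_w$ over all strategies and its supremum over strategies with a $K$-leader rule both converge to the value $J_w(\Gamma_w^*)$ of the Wiener model.
\item[(b)] Let $\pi_0=0$ and $0<c<1$. The ratio of the least Bayes risk with a $K$-leader rule to the least Bayes risk overall has upper limit at most $1/(1-\varepsilon_c)$, where $\varepsilon_c$ refers to the Wiener model.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:weak}.
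\end{IEEEproof}

For Gaussian pairs, Theorem~\ref{th:weak} also shows that the Wiener optimum is approached by rules that switch cells only at multiples of a small time step.

\section{Extension to Unknown Onset Times}
\label{sec:change}

We keep the Wiener observations, but the anomalies now need not be present from the start. Let $\mathcal S$ be an unknown nonempty set of cells, with $\Prob(\mathcal S=S)=\omega_{|S|}$ depending only on the size of $S$. The cells in $\mathcal S$ become anomalous at independent times with distribution function $\Pi$. We assume that $\Pi$ is continuous on $[0,\infty)$, positive on $(0,\infty)$ and tends to one. An atom at zero is allowed. Let $\nu$ be the first onset time.

The model covers one anomaly in an unknown cell, a known or unknown number of anomalies, and the first disorder among $M$ independent streams. The state is now the vector of Shiryaev statistics
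\begin{equation}\label{eq:shir}
x_m(t)=\int_{[0,t]}\frac{\Lambda_m(t)}{\Lambda_m(s)}\,d\Pi(s),
\end{equation}
and $K$-leader rules are again defined by~\eqref{eq:leader}.

\begin{theorem}\label{th:change}
Let $c>0$.
\begin{enumerate}
\item[(a)] For every $K$-leader rule there is a stopping time of the ordered state with which the rule minimizes
\begin{equation}\label{eq:risk}
\Prob(\tau<\nu)+c\,\E(\tau-\nu)^+
\end{equation}
over all selection rules and all stopping times. In particular, no strategy with the same or a smaller false alarm probability has a smaller expected delay.
\item[(b)] Suppose that $\mathcal S=\{\theta\}$ is a single cell, which must be named on stopping. Replace $d\Pi(s)$ in~\eqref{eq:shir} by $e^{cs}d\Pi(s)$. Then the supremum of $\E[e^{-c(\tau-\nu)};\,\nu\le\tau<\infty,\ \delta=\theta]$ over all strategies equals its supremum over strategies with a $K$-leader rule.
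\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:change}.
\end{IEEEproof}

The optimal selection rule in part~(a) depends neither on $c$ nor on the distribution of the number of anomalies. It needs no forced exploration, because the prior mass entering through $d\Pi$ raises the statistics of the unprobed cells.

\section{An Example}
\label{sec:example}

Symmetry of $f$ and $g$ suffices for one probe and a fixed horizon~\cite{Cast}. We show that it does not suffice for three probes, so the inequality in~\eqref{eq:ternary} cannot simply be dropped.

Take $q=2$, $p=1/3$ and $r=0$, with $M=4$, $K=3$, prior $(8,2,1,1)/12$ and a deadline of two steps. Under $\Prob_0$, a probed coordinate doubles with probability $1/3$ and halves with probability $2/3$. We multiply all states by $12$. Let $V_1(x)$ be the expected maximum coordinate after a leading set is probed once. If the first coordinate doubles in the first step, then $V_1=16$. Otherwise the ordered state after the first step is listed below.
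\[
\begin{array}{c|ccccc}
\text{three largest coordinates}&(4,1,1)&(4,2,\tfrac12)\text{ or }(4,2,1)&(4,2,2)&(4,4,1)&(4,4,2)\\ \hline
27\,V_1&108&120&128&144&152
\end{array}
\]
Probing the leading set $\{1,2,3\}$ first gives
\[
\frac{16}{3}+\frac23\cdot\frac{4\cdot108+2\cdot120+2\cdot144+152}{9\cdot27}=\frac{6112}{729}.
\]
Probing $\{1,3,4\}$ first gives
\[
\frac{16}{3}+\frac23\cdot\frac{4\cdot120+5\cdot128}{9\cdot27}=\frac{6128}{729}.
\]
The probability of a correct declaration is thus about $0.6987$ for the $K$-leader rule and $0.7005$ for the alternative.

\section{Conclusion}
\label{sec:concl}

For Wiener observations, probing the $K$ most probable cells is exactly optimal both for locating an anomaly and for detecting its onset. In each case the joint problem of control and stopping reduces to the optimal stopping of one reflected diffusion.

We have not found the stopping boundary in closed form. The uncapped Bayes risk for localization is minimized only up to the factor in Theorem~\ref{th:bayes}. Exact optimality for general discrete-time distributions also remains open, and the example shows that its solution must sometimes depart from the $K$-leader rule.

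\section{Appendix}

\subsection{Proof of Theorem~\ref{th:main}}
\label{app:main}

In this subsection a star marks a process that is run under a $K$-leader rule. Let $U(t)=w(t)\max(\pi_0,X_1(t))$. The main task is to prove that, for every finite $T$, every selection rule and every stopping time $\tau\le T$,
\begin{equation}\label{eq:finite}
\E_0U(\tau)\le\sup_{\sigma\le T}\E_0U^*(\sigma).
\end{equation}
The argument does not use the normalization of the prior.

\subsubsection{The ternary model}

For a function $F$ on $(0,\infty)^M$, let $A_mF(x)$ be its $\Prob_0$-expectation after cell $m$ is probed once. Thus $x_m$ is multiplied by $q$, $1$ or $1/q$ with probabilities $p$, $r$ and $qp$. The operators $A_m$ commute. Put
\[
A_S=\prod_{m\in S}A_m,\qquad A^*F=\max_{|S|=K}A_SF .
\]
The state stays in a lattice $\mathbb L=(\lambda q^{\mathbb Z})^M$ for some $\lambda>0$.

\begin{definition}
A symmetric function $F$ on $\mathbb L$ is \emph{ordered} if $A_iF(x)\ge A_jF(x)$ whenever $x_i\ge x_j$.
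\end{definition}

\begin{lemma}\label{lem:step}
If $F$ is ordered, then $A^*F(x)=A_SF(x)$ for every leading set $S$ at $x$, and $A^*F$ is ordered.
\end{lemma}

\begin{IEEEproof}
Write $u_m=A_mF$. If $x_i\ge x_j$ and $i,j\notin S'$, then $A_{S'}(u_i-u_j)(x)\ge0$, because probing $S'$ changes neither $x_i$ nor $x_j$. So replacing a probed cell by an unprobed cell with at least as large a coordinate never lowers the expectation. This proves the first claim.

The function $A^*F$ is symmetric, so it remains to compare $A_iA^*F(x)$ with $A_jA^*F(x)$ when $x_i\ge qx_j$. Given a leading set $S$, let $x'$ be the random state after $S$ is probed from $x$.

\emph{Case 1: $x_j<X_K$.} Take any leading set $S$. It does not contain $j$, and it is still leading after one step of cell $j$. Hence
\[
A_jA^*F(x)=A_jA_SF(x)=\E_0u_j(x').
\]
Since $A^*F\ge A_SF$ everywhere, we also have $A_iA^*F(x)\ge\E_0u_i(x')$. Finally $x_i'\ge x_i/q\ge x_j=x_j'$, so $u_i(x')\ge u_j(x')$.

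\emph{Case 2: $x_j\ge X_K$.} Take a leading set $S$ that contains $i$ and $j$. Let $l$ be a cell with the largest coordinate outside $S$. If $K=M$, omit $u_l$ below. After one step of a cell $m\in S$, the set $S$ is leading if the new coordinate of $m$ is at least $x_l$. Otherwise $(S\setminus\{m\})\cup\{l\}$ is leading. In both cases the cells of $S\setminus\{m\}$ are probed next, and they change neither coordinate $m$ nor coordinate $l$. Therefore
\[
A_mA^*F(x)=\E_0\big[u_m(x')1\{x_m'\ge x_l\}+u_l(x')1\{x_m'<x_l\}\big]=\E_0\max(u_m,u_l)(x').
\]
We must show that $\E_0\psi(x')\ge0$, where $\psi=\max(u_i,u_l)-\max(u_j,u_l)$. The function $\psi$ changes sign when coordinates $i$ and $j$ are interchanged, and it is nonnegative when $x_i'\ge x_j'$.

Condition on the steps of the other cells. The event $x_i'<x_j'$ occurs only if $x_i=qx_j$, cell $i$ steps down and cell $j$ steps up. This outcome has probability $qp^2$. It is the mirror image of the outcome in which neither cell moves, which has probability $r^2\ge qp^2$. The two outcomes together contribute a nonnegative amount, and so does every other outcome.
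\end{IEEEproof}

We now write the ordering property explicitly. Fix $i\ne j$ and $x$, put $(x_i,x_j)=(\alpha,\beta)$, and suppose that $\alpha\ge q\beta$. Displaying only these two coordinates, let
\[
y^1=(q\alpha,\beta),\qquad y^2=(\alpha,q\beta),\qquad y^3=(\alpha,\beta/q),\qquad y^4=(\alpha/q,\beta).
\]
Then $A_iF(x)\ge A_jF(x)$ is equivalent to
\begin{equation}\label{eq:four}
F(y^1)-F(y^2)\ \ge\ q\big[F(y^3)-F(y^4)\big].
\end{equation}

\begin{definition}
For a constant $b\ge0$, a function $F$ on $(0,\infty)^M$ is \emph{$b$-regular} if it is symmetric, convex and nondecreasing in each coordinate, if $F(x)-bx_m$ is nonincreasing in $x_m$ for each $m$, and if $F(\kappa x)\le\kappa F(x)$ for all $\kappa\ge1$.
\end{definition}

A $b$-regular function is $b'$-regular for $b'\ge b$. Apart from symmetry, these properties are preserved by suprema and by the map $F\mapsto\E_0F(x\circ\Lambda)$, whenever $\Lambda$ has positive coordinates of mean one. In particular, $A^*$ preserves $b$-regularity.

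\begin{lemma}\label{lem:stop}
Let $V$ be $b$-regular, let $G(x)=b\max(\pi_0,x_1,\dots,x_M)$, and put $F=\max(V,G)$. Then $F$ is $b$-regular. If $V$ satisfies~\eqref{eq:four} for given $x,i,j,q$ with $x_i\ge qx_j$, then so does $F$.
\end{lemma}

\begin{IEEEproof}
The function $G$ is $b$-regular, and hence so is $F$. If $F=V$ at both $y^2$ and $y^3$, then~\eqref{eq:four} for $F$ follows from $F\ge V$. So assume that $F=G$ at one of these two points. Let $\mu$ be the largest of $\pi_0$ and the coordinates other than $i$ and $j$.

\emph{Case 1: $\mu\le\alpha$.} Here $G(y^2)=G(y^3)=b\alpha$ and $F(y^1)\ge bq\alpha$. If $F(y^3)=b\alpha$, then $F(y^1)\ge qF(y^3)$. Also $y^2\le qy^4$ in all $M$ coordinates, so $F(y^2)\le qF(y^4)$. These two inequalities give~\eqref{eq:four}. If instead $F(y^2)=b\alpha$, the bound on the slope in $x_i$ gives
\[
q\big[F(y^3)-F(y^4)\big]\le q\big[F(\alpha,\beta)-F(\alpha/q,\beta)\big]\le b(q-1)\alpha\le F(y^1)-F(y^2).
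\]

\emph{Case 2: $\mu>\alpha$.} Here $G=b\mu$ at $y^2$, $y^3$ and $y^4$. Since $b\mu\le F(y^3)\le F(y^2)$, our assumption forces $F(y^3)=b\mu\le F(y^4)$. Thus the right side of~\eqref{eq:four} is nonpositive. The point $(\alpha,(q-1)\alpha+\beta)$ lies between $y^1=(q\alpha,\beta)$ and its mirror image $(\beta,q\alpha)$, and it dominates $y^2$. Symmetry, convexity and monotonicity give $F(y^1)\ge F(y^2)$.
\end{IEEEproof}

Taking $V=0$ shows that $G$ itself satisfies~\eqref{eq:four}. For an integer horizon $T$, dynamic programming gives the value functions
\[
v_T=G_T,\qquad v_n=\max(G_n,A^*v_{n+1}),\qquad G_n(x)=w(n)\max(\pi_0,x_1,\dots,x_M).
\]
Since $w$ is nonincreasing, Lemmas~\ref{lem:step} and~\ref{lem:stop} show by induction that $v_n$ is $w(n)$-regular and is ordered on $\mathbb L$. Every leading set therefore attains $A^*v_{n+1}$. This proves~\eqref{eq:finite} for the ternary model.

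\subsubsection{The Wiener model}

With Theorem~\ref{th:change} in mind, we consider the more general state equation
\begin{equation}\label{eq:state}
x_m(t)=x_m(0)+\int_0^tx_m\,dZ_m+H(t).
\end{equation}
Here $x(0)\ge0$ is deterministic, and $H$ is a continuous nondecreasing function with $H(0)=0$. We assume that $x_m(0)+H(t)>0$ for all $m$ and $t>0$, so that $x(t)$ is positive for $t>0$. Theorem~\ref{th:main} concerns $H=0$. By the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities, $\sup_{t\le T}|x(t)|$ has moments of all orders, bounded uniformly over selection rules.

\begin{lemma}\label{lem:order}
Under a $K$-leader rule there is a standard $K$-dimensional Brownian motion $B$ such that
\begin{equation}\label{eq:reflect}
dX_k=1\{k\le K\}\,X_k\,dB_k+dH+dL_k-dL_{k-1},\qquad 1\le k\le M .
\end{equation}
Here $L_0=L_M=0$, and $L_k$ is continuous, nondecreasing, starts at zero and increases only when $X_k=X_{k+1}$.
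\end{lemma}

\begin{IEEEproof}
The martingale $x_i-x_j$ has quadratic variation density $\phi_ix_i^2+\phi_jx_j^2$. By the occupation times formula, at almost every time a cell that is tied with another cell has $\phi_m=0$. By~\eqref{eq:leader}, the cells above $X_K$ have $\phi_m=1$, the cells below $X_K$ have $\phi_m=0$, and some cell at level $X_K$ has $\phi_m>0$. So at almost every time the top $K$ cells are untied and have $\phi_m=1$. By L\'evy's theorem, the processes
\[
B_k=\sum_m\int1\{x_m=X_k\}\,dZ_m,\qquad k\le K,
\]
are independent Brownian motions.

Apply It\^o's formula to a mollification $\Sigma_k^\epsilon$ of the convex function $\Sigma_k$. The term in $dH$ is $k\,dH$, and the second-order term is a nondecreasing process. If $x_m$ is untied, then $\partial_m\Sigma_k^\epsilon(x)\to1\{x_m\ge X_k\}$. By dominated convergence, the stochastic integral tends to $\sum_{l\le k\wedge K}\int X_l\,dB_l$, locally uniformly in probability. The second-order term therefore converges to a continuous nondecreasing process $L_k$. It is constant while $X_k>X_{k+1}$, because $\Sigma_k$ is locally linear there. Subtracting the equations for $k$ and $k-1$ gives~\eqref{eq:reflect}.
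\end{IEEEproof}

Equation~\eqref{eq:reflect} says that $Y=X-H\one$ is normally reflected in the convex cone $\{y_1\ge\dots\ge y_M\}$, with diffusion coefficients $Y_k+H(t)$. Tanaka's theorem~\cite{Tanaka} states that a stochastic differential equation with normal reflection in a convex domain has a pathwise unique strong solution, if its coefficients are Borel in time, Lipschitz in space and of linear growth. Hence $X$ is a Markov process, and it has the same law under every $K$-leader rule.

The equation for $Y$ also makes sense when $H$ is replaced by a nondecreasing step function $\hat H$. Let $\hat Y$ be the corresponding solution, with the same $B$ and the same initial point, and let $\hat X=\hat Y+\hat H\one$. The reflection terms in $d\|Y-\hat Y\|^2$ are
\[
2\sum_k\big[(Y_k-Y_{k+1})-(\hat Y_k-\hat Y_{k+1})\big](dL_k-d\hat L_k)\le0 .
\]
The BDG and Gronwall inequalities then give
\begin{equation}\label{eq:stable}
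\E_0\sup_{t\le T}\|X(t)-\hat X(t)\|^2\le C\sup_{t\le T}|H(t)-\hat H(t)|^2 ,
\end{equation}
where $C$ depends only on $T$ and $M$. The same bound holds for two solutions of~\eqref{eq:state} that are driven by the same $Z$.

\begin{lemma}\label{lem:limit}
For each $\eta$ in a sequence tending to zero, let $\phi(n)\in\Phi$ and $\xi(n)\in[-1,\infty)^M$ be adapted to a discrete filtration. Suppose that, given the past at step $n$, the vector $\xi=\xi(n+1)$ satisfies
\[
\E_0\xi_i=0,\qquad \E_0\xi_i\xi_j=1\{i=j\}\,\eta\,\phi_i(n),\qquad \E_0\|\xi\|^4\le C\eta^2 .
\]
From time $n\eta$ to time $(n+1)\eta$, let $Z$ increase by $\xi$, let $N$ increase by $\eta\phi(n)$, and let $x_m$ increase by $x_m\xi_m+H((n+1)\eta)-H(n\eta)$. Interpolate linearly, with $Z(0)=N(0)=0$ and with deterministic initial states that converge. Let $\tau$ be uniformly bounded stopping times on the grid.

Then $(Z,N,x,\tau)$ is tight, and $\sup_{t\le T}|x(t)|$ is bounded in $L^4$. Every limit consists of a selection rule with $\phi=dN/dt$, its state~\eqref{eq:state} and a stopping time. If $\phi(n)$ is always the indicator of a leading set, then the limit is a $K$-leader rule.
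\end{lemma}

\begin{IEEEproof}
Let $Y$ be $x$ minus the interpolated $H\one$. The Burkholder and Gronwall inequalities give the $L^4$ bound. They also bound the fourth moments of the increments of $Z$ and $Y$ over $[s,t]\subset[0,T]$ by $C'(t-s)^2$. Since $N$ is Lipschitz, tightness follows.

On the grid, the following processes are martingales, where the integrals are read as left Riemann sums:
\[
Z_m,\qquad Y_m,\qquad Z_iZ_j-1\{i=j\}N_i,\qquad Y_mZ_m-\int x_m\,dN_m,\qquad Y_m^2-\int x_m^2\,dN_m .
\]
They are bounded in $L^2$ on finite intervals. In the limit they therefore remain martingales for the usual augmentation of the filtration generated by $(Z(t),N(t),x(t),t\wedge\tau)$. Since $\Phi$ is closed and convex, $dN/dt\in\Phi$. The martingale $Y_m-\int x_m\,dZ_m$ has zero quadratic variation, which gives~\eqref{eq:state}. If leading sets are probed, the identity $\sum_m\int_0^tx_m\,dN_m=\int_0^t\Sigma_K(x)\,ds$ holds for the Riemann sums. It passes to the limit and gives~\eqref{eq:leader}.
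\end{IEEEproof}

The ternary model with $p=1/(4+4q)$ and $r=3/4$ satisfies~\eqref{eq:ternary}. As $q\downarrow1$, it meets the hypotheses of Lemma~\ref{lem:limit} with $\xi_m=g/f-1$ in the probed cells, $\xi_m=0$ elsewhere, and $\eta=(q-1)^2/(4q)$. In particular, $K$-leader rules exist in the Wiener model.

\begin{definition}
$\cC$ is the class of continuous symmetric functions on $(0,\infty)^M$ that satisfy $|F(x)|\le C(1+|x|)$ for some $C$, are convex in each coordinate, and satisfy~\eqref{eq:four} for all $q>1$ and all $x,i,j$ with $x_i\ge qx_j$.
\end{definition}

Let $\mathcal L_m=\frac12x_m^2\partial_m^2$. For continuous $F$, the family of inequalities~\eqref{eq:four} is equivalent to
\begin{equation}\label{eq:dist}
\mathcal L_iF\ge\mathcal L_jF\quad\text{on }\{x_i>x_j\},\ \text{in the sense of distributions.}
\end{equation}
To see this, put $s=\log(x_i/x_j)$, $z=\log(x_ix_j)$ and $\tilde F=e^{-z/2}F$. Then $(\mathcal L_i-\mathcal L_j)F=2e^{z/2}\partial_s\partial_z\tilde F$. The points $y^1,\dots,y^4$ are the corners $(s\pm\log q,\,z\pm\log q)$ of a square in the half-plane $\{s\ge0\}$. Inequality~\eqref{eq:four} says that the mixed difference of $\tilde F$ over this square is nonnegative. Shrinking the squares gives~\eqref{eq:dist}. For the converse, mollify, integrate over a square, and use continuity.

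\begin{lemma}\label{lem:shift}
Let $d\ge0$. The map $F\mapsto F(\cdot+d\one)$ preserves the class $\cC$, and it preserves $b$-regularity.
\end{lemma}

\begin{IEEEproof}
Write $F_d=F(\cdot+d\one)$ and $\kappa_m=x_m^2/(x_m+d)^2$. Then $\mathcal L_mF_d(x)=\kappa_m(\mathcal L_mF)(x+d\one)$. On $\{x_i>x_j\}$ we have $\kappa_i\ge\kappa_j$, and $\mathcal L_iF\ge\mathcal L_jF\ge0$ at the shifted point. This gives~\eqref{eq:dist} for $F_d$. If $F$ is $b$-regular and $\kappa\ge1$, then $F_d(\kappa x)\le F(\kappa(x+d\one))\le\kappa F_d(x)$. The remaining properties are immediate.
\end{IEEEproof}

For a symmetric function $F$, let $\cB_hF(x)=\E_0F(X^*(h))$, where $X^*$ solves~\eqref{eq:reflect} with $H=0$ and starts from the ordered coordinates of $x$.

\begin{lemma}\label{lem:brown}
Let $F\in\cC$ and $h>0$. For every selection rule, every $s\ge0$ and every positive, integrable, $\cF_s$-measurable vector $y$,
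\begin{equation}\label{eq:super}
\E_0\big[F\big(y\circ\Lambda(s+h)/\Lambda(s)\big)\mid\cF_s\big]\le\cB_hF(y).
\end{equation}
Moreover $\cB_hF\in\cC$. If $F$ is $b$-regular, or is bounded and nonincreasing in each coordinate, then $\cB_hF$ has the same property.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: Convergence of the ternary values.} Let $u(t,x)=\cB_tF(x)$. Use the ternary models introduced after Lemma~\ref{lem:limit}, and put
\[
u^q(t,x)=\big((A^*)^{\lfloor t/\eta\rfloor}F\big)([x]),
\]
where $[x]$ rounds each coordinate down to a power of $q$. The restriction of $F$ to the lattice is ordered. By Lemma~\ref{lem:step}, $u^q$ is the expectation of $F$ under the discrete $K$-leader rule. Lemmas~\ref{lem:order} and~\ref{lem:limit}, with uniqueness for~\eqref{eq:reflect}, show that $u^q(t_q,x_q)\to u(t,x)$ whenever $q\downarrow1$ and $(t_q,x_q)\to(t,x)\in[0,\infty)\times(0,\infty)^M$. Hence $u$ is continuous and the convergence is locally uniform. Also $|u(t,x)|\le C(1+|x|)$, because $|X^*|$ is a martingale.

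\emph{Step 2: Passing the inequalities to the limit.} Rounding is monotone and commutes with multiplication by $q$. The definition of $A^*$ and Lemma~\ref{lem:step} therefore give
\[
u^q(t+\eta,\cdot)\ge A_Su^q(t,\cdot)\quad\text{for all }|S|=K,\qquad A_iu^q\ge A_ju^q\quad\text{on }\{x_i\ge x_j\}.
\]
In the variables $\log x_m$, the operators $A_m$ are convolutions and the operators $\mathcal L_m$ have constant coefficients. On test functions, $(A_m-I)/\eta\to\mathcal L_m$ and $(A_S-I)/\eta\to\sum_{m\in S}\mathcal L_m$, and the same holds for the adjoints. So $u(t,\cdot)$ satisfies~\eqref{eq:dist} for every $t$. Since $\Phi$ is the convex hull of the indicators of $K$-sets, we also obtain
\begin{equation}\label{eq:hjb}
\partial_tu\ge\sum_m\phi_m\mathcal L_mu\qquad\text{for all }\phi\in\Phi,
\end{equation}
in the sense of distributions.

\emph{Step 3: Verification.} Mollify $u$ in $(t,\log x)$ with a nonnegative kernel that looks only forward in time. The resulting smooth function $u^\epsilon$ satisfies~\eqref{eq:hjb} pointwise for $t\ge0$ and has linear growth in $x$. By It\^o's formula,
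\[
u^\epsilon\big(h-t,\ y\circ\Lambda(s+t)/\Lambda(s)\big),\qquad 0\le t\le h,
\]
is a local supermartingale. The growth bound makes it a supermartingale. Letting $\epsilon\to0$ proves~\eqref{eq:super}.

A $K$-leader rule started from $x$ attains equality, so
\[
\cB_hF(x)=\max\ \E_0F(x\circ\Lambda(h)),
\]
where the maximum is over all selection rules. This set of rules does not depend on $x$, and $\E_0\Lambda_m(h)=1$. Convexity in each coordinate and the other stated properties follow from this representation.
\end{IEEEproof}

The next lemma combines these steps with a general payoff. Let $G$ and $Q$ be continuous on $[0,T]\times[0,\infty)^M$, symmetric in $x$ and of polynomial growth. For an integer $n\ge1$, put $h=T/n$ and $d_k=H((k+1)h)-H(kh)$, and define
\begin{equation}\label{eq:rec}
v_n=G(T,\cdot),\qquad v_k(x)=\max\big\{G(kh,x),\ (\cB_hv_{k+1})(x+d_k\one)-hQ(kh,x)\big\}.
\end{equation}
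The value $v_0(x(0))$ is well defined because $x(0)+d_0\one$ is positive.

\begin{lemma}\label{lem:reduce}
Suppose that $v_1,\dots,v_n\in\cC$ for every $n$. Then~\eqref{eq:finite} holds for the payoff
\[
U(t)=G(t,x(t))-\int_0^tQ(s,x(s))\,ds .
\]
\end{lemma}

\begin{IEEEproof}
Let $\hat H(t)=H(h\lceil t/h\rceil)$, which tends to $H$ uniformly on $[0,T]$. Given a selection rule, let $\hat x$ solve~\eqref{eq:state} with the same $Z$ and with $\hat H$ in place of $H$. Then
\[
\hat x((k+1)h)=\big(\hat x(kh)+d_k\one\big)\circ\Lambda((k+1)h)/\Lambda(kh).
\]
Put $\hat U_k=G(kh,\hat x(kh))-h\sum_{l<k}Q(lh,\hat x(lh))$. By~\eqref{eq:super} and~\eqref{eq:rec}, the sequence
\[
v_k(\hat x(kh))-h\sum_{l<k}Q(lh,\hat x(lh))
\]
is a supermartingale that dominates $\hat U_k$. Hence $\E_0\hat U_{\lceil\tau/h\rceil}\le v_0(x(0))$. The stability bound, the moment bounds and the continuity of $G$ and $Q$ give $\E_0\max_k|\hat U_k-U(kh)|\to0$. Since $U$ has continuous paths,
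\begin{equation}\label{eq:upper}
\E_0U(\tau)\le\liminf_{n\to\infty}v_0(x(0)).
\end{equation}

Now take a $K$-leader rule, and let $\hat X$ be as in~\eqref{eq:stable}. On each interval $(kh,(k+1)h]$, it solves~\eqref{eq:reflect} with $H=0$, starting from $\hat X(kh)+d_k\one$. Thus $\hat X(kh)$ is a Markov chain with transition operators $F\mapsto(\cB_hF)(\cdot+d_k\one)$, and~\eqref{eq:rec} is its optimal stopping recursion. So some stopping time $\sigma_n\le T$ on the grid earns exactly $v_0(x(0))$ for the discretized payoff. The moments of $\hat X$ are bounded uniformly in $n$, since the reflection terms cancel in $|\hat X|$. By~\eqref{eq:stable}, $\E_0U^*(\sigma_n)=v_0(x(0))+o(1)$. Together with~\eqref{eq:upper}, this proves the lemma.
\end{IEEEproof}

Take $Q=0$ and $G(t,x)=w(t)\max(\pi_0,x_1,\dots,x_M)$. By Lemmas~\ref{lem:stop},~\ref{lem:shift} and~\ref{lem:brown}, backward induction shows that $v_k$ belongs to $\cC$ and is $w(kh)$-regular. Lemma~\ref{lem:reduce} now gives~\eqref{eq:finite} for the Wiener model, with any $H$ as in~\eqref{eq:state}.

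\subsubsection{Completion of the proof}

We use the following standard fact; see~\cite[App.~D]{KS} and~\cite[Ch.~I]{PS}. Let $U$ be an adapted process, either continuous on $[0,T]$ or in discrete time, with $T\le\infty$ and $\E\sup|U|<\infty$. The first time at which its Snell envelope equals $U$ is the smallest optimal stopping time. The envelope stopped at that time is a martingale. For a Markov process with a continuous value function, the envelope is the value function evaluated along the path.

Let $H=0$. By~\eqref{eq:measure}, Fatou's lemma and~\eqref{eq:finite}, every strategy satisfies
\[
J_w(\Gamma)\le\liminf_{T\to\infty}\E_0U(\tau\wedge T)\le\sup_\sigma\E_0U^*(\sigma).
\]
Doob's inequality, applied conditionally on $\cF_n$, bounds $\E_0\sup_{n\le t\le n+1}|x(t)|$ uniformly in $n$. Since $\sum_nw(n)<\infty$, we get $\E_0\sup_tU^*(t)<\infty$ and $U^*(t)\to0$ almost surely. The function $v$ is continuous in $t$ because $w$ is uniformly continuous. It is Lipschitz in the initial state because it equals the supremum of~\eqref{eq:measure} over all strategies. Hence~\eqref{eq:stop} attains $\sup_\sigma\E_0U^*(\sigma)$, which proves part~(a).

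For part~(b), let $\mathcal T$ be the set of randomized stopping times of $X^*$ with values in $[0,\infty]$. By the Baxter--Chacon theorem~\cite{BC}, $\mathcal T$ is convex, and it is compact in a topology in which $\sigma\mapsto\E_0Y(\sigma)$ is continuous for every process $Y$ that is continuous on $[0,\infty]$ and has an integrable supremum. Write $J_w(\sigma)=\E_0U^*(\sigma)$. The function $J_w(\sigma)-J_w(\Gamma)$ is affine and continuous in $\sigma$, and it is linear in $w$ on the convex set $\cW$. Fan's minimax theorem~\cite{Fan} applies to such a function on the product of a compact convex set and a convex set. With part~(a), it gives
\[
\max_{\sigma\in\mathcal T}\ \inf_{w\in\cW}\big[J_w(\sigma)-J_w(\Gamma)\big]=\inf_{w\in\cW}\ \max_{\sigma\in\mathcal T}\big[J_w(\sigma)-J_w(\Gamma)\big]\ge0 .
\]
So a single $\sigma$ satisfies $J_w(\sigma)\ge J_w(\Gamma)$ for all $w\in\cW$. Letting $w$ decrease to the indicator of $[0,t]$ proves part~(b). \hfill$\blacksquare$

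\subsection{Proof of Theorem~\ref{th:bayes}}
\label{app:bayes}

Let $V(x)$ be the supremum, over all selection rules and stopping times, of $\E_0[w(\tau)\max_mx_m\Lambda_m(\tau)]$. This function is convex, symmetric and homogeneous of degree one. Averaging over permutations gives
\begin{equation}\label{eq:sandwich}
(1-\varepsilon_c)|x|\le V(x)\le|x| .
\end{equation}
By Theorem~\ref{th:main} and the exponential form of $w$, we have $V(\pi)=J_w(\Gamma^*)$ and $v(t,X(t))=w(t)V(X(t))$. Thus $w(t\wedge\tau^*)V(X(t\wedge\tau^*))$ is a $\Prob_0$-martingale.

In the Wiener model, integration by parts gives
\[
\E_0V(X(t\wedge\tau^*))=V(\pi)+c\,\E_0\int_0^{t\wedge\tau^*}V(X(s))\,ds .
\]
In the ternary model the same relation holds with a sum in place of the integral and with $c/(1-c)\ge c$ in place of $c$. We have $\E_0[|X(s)|;\tau^*>s]=\Prob(\tau^*>s)$, and $V(X(\tau^*))=X_1(\tau^*)$ on $\{\tau^*<\infty\}$. Both bounds in~\eqref{eq:sandwich} now give
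\[
\Prob(\tau^*\le t,\ \delta=\theta)+\Prob(\tau^*>t)\ \ge\ \E_0V(X(t\wedge\tau^*))\ \ge\ V(\pi)+c(1-\varepsilon_c)\E(t\wedge\tau^*).
\]
The left side is at most one, so $\E(\tau^*)<\infty$. Letting $t\to\infty$ proves the first inequality in~\eqref{eq:bayes}. The second follows from Theorem~\ref{th:main} and the pointwise bound $1-w(\tau)1\{\delta=\theta\}\le1\{\delta\ne\theta\}+c\tau$.

By~\eqref{eq:bayes}, $\varepsilon_c$ is at most the minimum Bayes risk under the uniform prior. In the ternary model this is $O(c\log(1/c))$ by~\cite[Theorem~1]{CZ}. In the Wiener model, use $\phi_m=K/M$ up to time $T=(4M/K)\log(1/c)$ and declare the largest $\Lambda_m$. Put $t=KT/M$. Under $\Prob_m$, the variable $\log(\Lambda_m/\Lambda_j)$ is normal with mean $t$ and variance $2t$. The error probability is therefore at most $(M-1)e^{-t/4}=(M-1)c$, which gives the stated bound on $\varepsilon_c$.

Finally, \eqref{eq:bayes} and~\eqref{eq:sandwich} give $(1-\varepsilon_c)R(\Gamma^*)\le1-V(\pi)\le\varepsilon_c$. The remaining claims follow from this and~\eqref{eq:bayes}. \hfill$\blacksquare$

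\subsection{Proof of Theorem~\ref{th:weak}}
\label{app:weak}

By~\eqref{eq:weak}, Lemma~\ref{lem:limit} applies to every sequence of strategies, with $H=0$ and $\xi_m=g/f-1$ in the probed cells. Truncating the stopping time at the first grid point after $T$ lowers the right side of~\eqref{eq:measure} by at most $w(T)$. Along a subsequence, the truncated strategies converge to a strategy in the Wiener model, and their payoffs converge by uniform integrability. By Theorem~\ref{th:main}, the upper limit of $J_w$ is at most $J_w(\Gamma_w^*)+w(T)$. We then let $T\to\infty$.

For the other direction, let $G(t,x)$ be any continuous symmetric payoff of linear growth, and let $\sigma$ be a bounded stopping time of the Wiener process $X^*$. Round $\sigma$ up to a fine grid $t_1<\dots<t_n$. By the Markov property, the best stopping time on this grid is the first $t_k$ at which $X^*(t_k)$ lies in a certain Borel set $E_k$, with a forced stop at $t_n$. Each $E_k$ can be approximated in measure by a set whose boundary is null for the law of $X^*(t_k)$. We thus obtain a rule that is an almost surely continuous function of the path and earns at least $\E_0G(\sigma,X^*(\sigma))-\epsilon$.

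Apply this rule at the times $\eta\lceil t_k/\eta\rceil$ to the discrete $K$-leader process. By Lemmas~\ref{lem:order} and~\ref{lem:limit}, the ordered discrete state converges in law to $X^*$, so the payoffs converge. Taking $G=w(t)\max(\pi_0,X_1)$ and $\sigma=\tau^*\wedge T$, with $T$ large, completes part~(a).

For part~(b), the Bayes risk of a bounded stopping time with the MAP declaration is $1-\E_0[X_1(\sigma)-c\sigma|X(\sigma)|]$. Truncating $\tau^*$ at $T$ raises the risk by at most $\Prob(\tau^*>T)$, which tends to zero. By the preceding argument, the least risk with a $K$-leader rule has upper limit at most $R(\Gamma^*)$. On the other hand, $R\ge1-J_w$ for $w(t)=e^{-ct}$. By part~(a) and~\eqref{eq:bayes}, the least risk overall has lower limit at least $(1-\varepsilon_c)R(\Gamma^*)>0$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:change}}
\label{app:change}

The statistics~\eqref{eq:shir} satisfy~\eqref{eq:state} with $x_m(0)=\Pi(0)$ and $H=\Pi-\Pi(0)$. Put $\bar\Pi=1-\Pi$ and
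\[
\gamma(t)=\Prob(\nu>t),\qquad
Q(t,x)=c\sum_{S\ne\emptyset}\omega_{|S|}\Big[\prod_{m\in S}\big(x_m+\bar\Pi(t)\big)-\bar\Pi(t)^{|S|}\Big].
\]
On $\cF_t$, the measure $\Prob(\,\cdot\,;\nu\le t)$ has density $Q(t,x(t))/c$ with respect to $\Prob_0$. Before $\nu$, the observations follow $\Prob_0$. Hence the risk~\eqref{eq:risk} equals $-\E_0U(\tau)$, where
\[
U(t)=-\gamma(t)-\int_0^tQ(s,x(s))\,ds .
\]
For each $t$, the function $Q(t,\cdot)$ is a symmetric polynomial with nonnegative coefficients and degree at most one in each variable. The stopping step needs a different argument from Lemma~\ref{lem:stop}.

\begin{lemma}\label{lem:alarm}
Let $W\in\cC$ be bounded and nonincreasing in each coordinate. Let $Q$ be a polynomial of the kind just described, and let $\gamma$ be a constant. Then $F=\max(-\gamma,W-Q)$ belongs to $\cC$, is bounded and is nonincreasing in each coordinate.
\end{lemma}

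\begin{IEEEproof}
Only~\eqref{eq:four} needs proof. For $\alpha\ge q\beta$, put $\Delta(\alpha,\beta)=W(q\alpha,\beta)-W(\alpha,q\beta)$. Inequality~\eqref{eq:four} for $W$ reads $\Delta(\alpha,\beta)\ge q\Delta(\alpha/q,\beta/q)$. Iterating it and using boundedness gives
\[
\Delta(\alpha,\beta)\le q^{-n}\Delta(q^n\alpha,q^n\beta)\longrightarrow0 .
\]
So $W(y^1)\le W(y^2)$ and $W(y^3)\le W(y^4)$.

As a function of the two displayed coordinates, $Q=a_0+a_1(x_i+x_j)+a_2x_ix_j$ with $a_1\ge0$. Therefore
\[
Q(y^1)-Q(y^2)=q\big[Q(y^3)-Q(y^4)\big]=a_1(q-1)(\alpha-\beta)\ge0 .
\]
It follows that $V=W-Q$ satisfies~\eqref{eq:four}. Since $V$ is nonincreasing and $y^2\ge y^3$, we also have
\[
V(y^1)\le V(y^2)\le V(y^3)\le V(y^4).
\]
If $V(y^3)\ge-\gamma$, replacing $V$ by $F$ leaves the right side of~\eqref{eq:four} unchanged and does not decrease the left side. If $V(y^3)<-\gamma$, the left side for $F$ is zero and the right side is nonpositive.
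\end{IEEEproof}

Take $G(t,x)=-\gamma(t)$ in~\eqref{eq:rec}. By Lemmas~\ref{lem:shift},~\ref{lem:brown} and~\ref{lem:alarm}, each $v_k$ belongs to $\cC$, is bounded and is nonincreasing. Lemma~\ref{lem:reduce} then gives~\eqref{eq:finite}.

Let $\sigma_T$ be the smallest optimal stopping time for $U^*$ with horizon $T$. Truncating any stopping time at $T$ raises its risk by at most $\gamma(T)$. So the risk of $\sigma_T$ exceeds the infimum over all strategies by at most $\gamma(T)$, which tends to zero. The Snell envelopes increase with $T$, so $\sigma_T$ increases to a stopping time $\sigma_\infty$. Fatou's lemma, applied to the nonnegative process $-U^*$, shows that $\sigma_\infty$ attains the infimum. This proves part~(a).

For part~(b), the modified statistics satisfy~\eqref{eq:state} with $dH=e^{ct}d\Pi$ for $t>0$. By a change of measure, the criterion equals $M^{-1}\E_0[e^{-c\tau}x_\delta(\tau);\tau<\infty]$, which is largest when $\delta$ is a leader. This is the payoff of Appendix~\ref{app:main} with $w(t)=e^{-ct}$ and $\pi_0=0$, for which~\eqref{eq:finite} was proved with general $H$. Fatou's lemma removes the horizon. \hfill$\blacksquare$

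\end{document}
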